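\documentclass[12pt]{scrarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KI}{K_{\infty}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\cs}[1]{\langle #1\rangle}
\newcommand{\hd}[1]{\partial_t^{(#1)}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Aut}{Aut}
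\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Reg}{Reg}
\numberwithin{equation}{section}

\title{Generalized Carlitz polylogarithms: algebraic independence by Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract:} Gazda and Maurischat proved that, for $n$ prime to the characteristic, the generalized Carlitz polylogarithms of linearly independent extensions by the Carlitz twist $\underline{A}(n)$ are algebraically independent. We give a short proof of their theorem. We let the absolute Galois group of the base field act on the Taylor coefficients of the underlying series, and show by an elementary Kummer argument that its image is open. The Anderson--Brownawell--Papanikolas criterion is the only transcendence result used. No difference Galois theory is needed, and the hypertranscendence of the Anderson--Thakur function is proved along the way. We deduce the rank of the matrix of polylogarithms attached to the regulator of $\underline{A}(n)$.
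\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection*{Motivations}
Let $A=\bF[\theta]$, where $\bF$ is the field with $q$ elements, of characteristic $p$. Put $K=\bF(\theta)$ and $\KI=\bF\ls{1/\theta}$, with $|\theta|=q$. We write $\CI$ for a completed algebraic closure of $\KI$ and $\oK\subset\CI$ for the algebraic closure of $K$. Fix an integer $n\geq 1$.

For $\alpha\in\oK$ with $|\alpha|<q^{nq/(q-1)}$, consider the functions
\[
\omega=(-\theta)^{\frac{1}{q-1}}\prod_{k\geq 0}\left(1-\frac{t}{\theta^{q^k}}\right)^{-1},
\qquad
\xi_{\alpha}=\xi_{\alpha,n}=\sum_{k\geq 0}\frac{\alpha^{q^k}}{(t-\theta)^n(t-\theta^q)^n\cdots(t-\theta^{q^k})^n}
\]
of Anderson--Thakur \cite{AT} and Chang--Yu \cite{CY}. They satisfy
\begin{equation}\label{eq:Delta}
\Delta(\omega^n)=0,\qquad \Delta(\xi_\alpha)=\alpha,\qquad\text{where}\quad \Delta(f)=\Delta_n(f):=(t-\theta)^nf-f^{(1)}
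\end{equation}
and $f^{(1)}$ is obtained from $f\in\CI\ps{t}$ by raising each coefficient to the $q$th power. Their expansions at $t=\theta$,
\[
(t-\theta)^n\omega^n=\sum_{j\geq 0}\pi_n^{[j]}(t-\theta)^j,\qquad
(t-\theta)^n\xi_\alpha=\sum_{j\geq 0}\Li_n^{[j]}(\alpha)(t-\theta)^j,
\]
begin with the $n$th power $\pi_n^{[0]}=\tilde\pi^n\neq0$ of the Carlitz period and with the Carlitz polylogarithm of $\alpha$. The numbers $\Li_n^{[j]}(\alpha)$ are the \emph{generalized Carlitz polylogarithms} of Gazda and Maurischat \cite{GM}.

These numbers are periods of extensions of the unit $t$-motive by the Carlitz twist $\underline A(n)$. For $\alpha\in A$, the \emph{polylog class} $[\underline L(\alpha)]$ is the class of $A[t]^2$ with the Frobenius $(x,y)\mapsto\big((t-\theta)^{-n}(x^{(1)}+\alpha y^{(1)}),\,y^{(1)}\big)$. To split such an extension is to find an invariant vector $(x,1)$. Thus, for $b_i\in\bF[t]$,
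\begin{equation}\label{eq:classes}
\sum_i b_i\,[\underline L(\alpha_i)]=0\quad\Longleftrightarrow\quad \sum_i b_i\alpha_i\in\Delta(A[t]).
\end{equation}

The main transcendence theorem of \cite{GM} states that, when $p\nmid n$, linearly independent classes have algebraically independent generalized polylogarithms. It extends results of Papanikolas \cite{Pap} and Chang--Yu \cite{CY} for $j=0$, and of Maurischat \cite{Mau} for the $\pi_n^{[j]}$. See also \cite{Nam} for hyperderivatives of Drinfeld logarithms, and \cite{Est} for a treatment of Carlitz logarithms by Mahler's method.

The proof in \cite[\S5]{GM} starts from the hypertranscendence of $\omega$, taken from \cite{Mau}. It establishes a linear independence statement over the field of all hyperderivatives of $\omega^n$, determines the Picard--Vessiot groups of the prolonged difference systems, and then applies Papanikolas' theorem on transcendence degrees.

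In classical arithmetic, $2\pi i$ and $\log a$ have $\ell$-adic counterparts, the $\ell$-power roots of $1$ and of $a$, whose independence is the subject of Kummer theory. Over function fields, the corresponding division points are the coefficients at $t=0$ of $\omega^n$ and $\xi_\alpha$. Ordinary field automorphisms therefore move the functions themselves, and this gives a much shorter route to the theorem.

\subsection*{Results}
Let $L\subset\oK$ be a finite extension of $K$, possibly inseparable, and let $\alpha_1,\ldots,\alpha_s\in L$, $s\geq0$, have norm $<q^{nq/(q-1)}$. We consider the condition
\begin{equation}\label{hyp}\tag{I}
\text{if } b_1,\ldots,b_s\in\bF[t] \text{ and } \textstyle\sum_i b_i\alpha_i\in\Delta(L[t]), \text{ then } b_1=\cdots=b_s=0.
\end{equation}
It holds with $L=K$ when the $\alpha_i$ lie in $A$ and have linearly independent classes, and it also holds in the more general setting of \cite[\S5]{GM} (see Remark \ref{rem:hypotheses}). The next statement thus contains the algebraic independence theorem in the introduction of \cite{GM}, as well as its stronger forms, Theorem 5.2 and Corollary 5.13 there.

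\begin{MainTheorem}[Gazda--Maurischat]\label{thm:main}
Assume $p\nmid n$ and \eqref{hyp}.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{item:functions} The functions $\omega^n,\xi_{\alpha_1},\ldots,\xi_{\alpha_s}$ and all their hyperderivatives in $t$ are algebraically independent over $\oK(t)$.
\item\label{item:values} The numbers $\pi_n^{[j]}$ and $\Li_n^{[j]}(\alpha_i)$, for $1\leq i\leq s$ and $j\geq0$, are algebraically independent over $\oK$.
\end{enumerate}
\end{MainTheorem}

We derive it from an open image theorem, in which automorphisms act on power series in $t$ coefficient by coefficient.

\begin{MainTheorem}\label{thm:open}
Assume $p\nmid n$ and \eqref{hyp}. There is an integer $N\geq1$ such that, for all $c_0,\ldots,c_s\in t^N\bF\ps{t}$, some $\sigma\in\Aut(\oK|L)$ satisfies
\[
\sigma(\omega^n)=\omega^n+c_0\,\omega^n,\qquad \sigma(\xi_{\alpha_i})=\xi_{\alpha_i}+c_i\,\omega^n\quad(1\leq i\leq s).
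\]
\end{MainTheorem}

The proof of Theorem \ref{thm:open} uses Eisenstein's criterion and the finiteness of Riemann--Roch spaces. The assumption $p\nmid n$ enters once, to extract $n$th roots in $1+t\bF\ps{t}$. No non-zero polynomial relation can be preserved by all these automorphisms, which gives part \ref{item:functions} of Theorem \ref{thm:main}. Part \ref{item:values} then follows from the linear independence criterion of Anderson--Brownawell--Papanikolas \cite{ABP}, on which the original proof also rests. No result of \cite{GM} or \cite{Mau} is used for these two theorems.

Several of the ideas have earlier sources. The argument for Theorem \ref{thm:open} follows the method of Bashmakov \cite{Bas} and Ribet \cite{Rib}. Chi--Li \cite{CL} and Pink \cite{Pin} adapted that method to Drinfeld modules, which is the setting of the case $n=1$. As in \cite{Pin}, we kill a cocycle with a central element, and our Lemma \ref{lem:descent} takes the place of Poonen's finiteness theorem \cite{Poo}. For a related analysis of the difference equation, see Chen--Harada \cite{CH}.

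Galois images were used to bound motivic Galois groups from below by Chang--Papanikolas \cite{CP}; see also \cite{MP}. The closest work is that of Maurischat--Namoijam \cite{MN}. They show that open subgroups remain Zariski dense in prolongations of group schemes, and apply this to periods, including those of Carlitz tensor powers (see \cite{Rank1} for other rank one modules). Subsection \ref{subsec:functions} is an elementary instance of their principle. Logarithms are left to future work in \cite{MN}, and Theorem \ref{thm:open} supplies the open image needed here.

Theorem \ref{thm:main} was proved in \cite{GM} for the sake of the following consequence. Put $\delta=1$ if $q-1\mid n$, and $\delta=0$ otherwise.

\begin{MainCorollary}[Gazda--Maurischat]\label{cor:rank}
Write $n=p^cm$ with $p\nmid m$. Let $\alpha_1,\ldots,\alpha_{n-\delta}\in A$ have degree $<n$ and linearly independent classes. Then the square matrix
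\begin{equation}\label{eq:matrix}
\left(\Li_n^{[j]}(\alpha_i)\right)_{\delta\leq j<n,\ 1\leq i\leq n-\delta}
\end{equation}
has rank $m-\delta$. In particular, it is invertible exactly when $p\nmid n$.
\end{MainCorollary}

\begin{Remark}\label{rem:scalars}
In \cite{GM}, \eqref{eq:matrix} is read as the matrix of the regulator of $\underline A(n)$. Its entries are coordinates over $\bF\ls{1/\theta}$, whereas the regulator is linear over $\bF[t]$. After extension of scalars to $\bF\ls{1/t}$, the regulator is an isomorphism for \emph{every} $n\geq1$. This is a case of Theorem B in the revised version of \cite{Gaz}, and Proposition \ref{prop:regulator} checks it directly. The degeneracy for $p\mid n$ should therefore be understood as a property of the matrix \eqref{eq:matrix}.
\end{Remark}

\section{Tools and notations}

\subsection{Notation}
Put $\cO=\bF\ps{t}$. The twist $f\mapsto f^{(1)}$ is an automorphism of $\CI\ps{t}$ with fixed ring $\cO$, and we denote its inverse by $f\mapsto f^{(-1)}$. The operator $\Delta$ is $\cO$-linear. Since $\omega$ is a unit and $\Delta(f\omega^n)=(t-\theta)^n\omega^n(f-f^{(1)})$, we have
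\begin{equation}\label{eq:kernel}
\ker\Delta=\cO\,\omega^n .
\end{equation}

The Tate algebra $\CI\cs{t}$ consists of the series whose coefficients tend to $0$, and $\|\cdot\|$ is its Gauss norm. It contains the $\xi_\alpha$, and $\omega$ and $t-\theta$ are units in it.

The hyperderivatives of $f$ are defined by $f(t+\varepsilon)=\sum_j(\hd{j}f)\,\varepsilon^j$. They commute with twisting, preserve $\CI\cs{t}$, and obey the Leibniz rule $\hd{j}(fg)=\sum_{r=0}^j\hd{j-r}f\cdot\hd{r}g$.

\subsection{The equation $\Delta y=e$}
Write $(t-\theta)^n=\sum_l a_lt^l$. For $y=\sum_m y_mt^m$ and $e=\sum_m e_mt^m$, the equation $\Delta y=e$ reads
\begin{equation}\label{eq:recursion}
y_m^q=a_0y_m+a_1y_{m-1}+\cdots+a_ny_{m-n}-e_m\qquad(m\geq0),
\end{equation}
where $y_m=0$ for $m<0$. This equation is separable in $y_m$ because $a_0\neq0$. Hence, if $e\in L\ps{t}$, all the $y_m$ lie in the separable closure $L^s$ of $L$ in $\oK$. This applies to $\omega^n$ and to the $\xi_{\alpha_i}$.

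The next lemma extends condition \eqref{hyp} from polynomials to power series.

\begin{Lemma}\label{lem:descent}
Let $y\in L\ps{t}$ and $b_1,\ldots,b_s\in\cO$ satisfy $\Delta y=\sum_ib_i\alpha_i$.
\begin{enumerate}[label=$(\alph*)$]
\item\label{item:bound} For each place $v$ of $L$ and each $m$, we have
\[
|y_m|_v\leq C_v:=\max\{1,|\theta|_v^n,|\alpha_1|_v,\ldots,|\alpha_s|_v\}.
\]
\item\label{item:descent} If \eqref{hyp} holds, then $b_1=\cdots=b_s=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In \eqref{eq:recursion} we have $|a_l|_v\leq C_v$ and $|e_m|_v\leq C_v$. If $m$ were the first index with $|y_m|_v>C_v$, we would get $|y_m|_v^q\leq C_v|y_m|_v<|y_m|_v^2$. This is impossible, which proves \ref{item:bound}.

Since $C_v=1$ for almost all $v$, the $y_m$ lie in one Riemann--Roch space of the global field $L$. They therefore take finitely many values $x_1,\ldots,x_r$. Writing $y=\sum_kd_kx_k$ with $d_k\in\cO$, we obtain
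\[
\sum_kd_k\,\Delta(x_k)=\sum_ib_i\alpha_i .
\]
Expanded in an $\bF$-basis of $L$, this is a finite homogeneous linear system in $(d,b)$ with coefficients in $\bF[t]$. Its space of solutions over $\bF\ls{t}$ is spanned by solutions $(d',b')$ with entries in $\bF[t]$. For each of those, $\sum_ib_i'\alpha_i=\Delta(\sum_kd_k'x_k)$ lies in $\Delta(L[t])$, so $b'=0$ by \eqref{hyp}. Hence $b=0$.
\end{proof}

\begin{Remark}\label{rem:hypotheses}
We compare \eqref{hyp} with the hypotheses of \cite{GM}. Suppose that it fails, so that $\Delta y=\sum_ib_i\alpha_i$ with $y\in L[t]$ and $0\neq b\in\bF[t]^s$.

If the $\alpha_i$ are integral over $A$, then so are the coefficients of $y$, by \ref{item:bound}. For $L=K$ this gives $y\in A[t]$, and the classes $[\underline L(\alpha_i)]$ are linearly dependent by \eqref{eq:classes}.

In general, \eqref{eq:kernel} gives $y=b_0\omega^n+\sum_ib_i\xi_{\alpha_i}$ with $b_0\in\cO\cap\CI\cs{t}=\bF[t]$. This contradicts assumption $(B')$ of \cite[\S5]{GM}, that no non-trivial combination of this form lies in $L(t)$. For integral $\alpha_i$ it also contradicts the variant $(B)$, which only excludes polynomials with integral coefficients.\footnote{The two assumptions are used interchangeably in \cite{GM}. For non-integral $\alpha_i$ one has to take $(B')$: with $n=1$, the pair $(\theta^{-1},1+\theta^{-q})$ satisfies $(B)$, although $t\xi_{\alpha_1}-\xi_{\alpha_2}=\theta^{-1}$.}
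\end{Remark}

\section{Kummer theory of Carlitz twists}
In this section we prove Theorem \ref{thm:open}. We assume $p\nmid n$ and \eqref{hyp}.

The profinite group $G=\Aut(\oK|L)=\Gal(L^s|L)$ acts $\cO$-linearly on $\oK\ps{t}$, and it commutes with $\Delta$ and with the $\hd{j}$. By \eqref{eq:Delta} and \eqref{eq:kernel}, for $\sigma\in G$ we may write
\[
\sigma(\omega^n)=\chi(\sigma)\,\omega^n,\qquad \sigma(\xi_{\alpha_i})=\xi_{\alpha_i}+\kappa_i(\sigma)\,\omega^n .
\]
This defines a continuous character $\chi:G\to\cO^\times$ and a map $\kappa=(\kappa_1,\ldots,\kappa_s):G\to\cO^s$. Let $H=\ker\chi$.

\subsubsection*{The character}
The surjectivity statement in the next proof is due to Carlitz and Hayes \cite{Hay}.

\begin{Lemma}\label{lem:character}
If $U$ is an open subgroup of $G$, then $\chi(U)\supset1+t^N\cO$ for some $N\geq1$.
\end{Lemma}

\begin{proof}
Let $\chi_1:\Aut(\oK|K)\to\cO^\times$ be the character $\sigma\mapsto\sigma(\omega)/\omega$, so that $\chi=\chi_1^n$ on $G$. As $\omega^{(1)}=(t-\theta)\omega$, the coefficients of $\omega$ satisfy
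\[
\omega_0^{q-1}+\theta=0,\qquad \omega_m^q+\theta\omega_m-\omega_{m-1}=0\quad(m\geq1).
\]
By induction, each of these separable equations is Eisenstein at the place above $\theta=0$ of the preceding field, and $\omega_m$ is a uniformizer of $K(\omega_0,\ldots,\omega_m)$. So $\omega\bmod t^{m+1}$ has $(q-1)q^m$ conjugates over $K$, which is the order of $(\cO/t^{m+1})^\times$. By compactness, $\chi_1$ is surjective.

It follows that $\chi_1(U)$ is closed and of finite index in $\cO^\times$, so it contains some $1+t^N\cO$. Since $p\nmid n$, Hensel's lemma shows that $x\mapsto x^n$ maps this group onto itself.
\end{proof}

\subsubsection*{The translations}

\begin{Lemma}\label{lem:translations}
We have $\kappa(H)\supset t^M\cO^s$ for some $M\geq1$.
\end{Lemma}

\begin{proof}
The restriction of $\kappa$ to $H$ is a homomorphism, so $T=\kappa(H)$ is an additive subgroup of $\cO^s$. For $\sigma\in G$ and $h\in H$, we have $h\sigma^{-1}(\xi_{\alpha_i})=\sigma^{-1}(\xi_{\alpha_i})+\kappa_i(h)\omega^n$. Applying $\sigma$ gives
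\[
\kappa(\sigma h\sigma^{-1})=\chi(\sigma)\kappa(h).
\]
By Lemma \ref{lem:character}, $T$ is thus stable under multiplication by some $1+t^N\cO$, hence by $t^N\cO$. It is therefore enough to show that $T$ spans $\bF\ls{t}^s$.

Let $b\in\cO^s$ be orthogonal to $T$; we must show that $b=0$. The series $\xi=\sum_ib_i\xi_{\alpha_i}$ is fixed by $H$. By Lemma \ref{lem:character}, we can choose $\gamma\in G$ with $u=\chi(\gamma)\neq1$. Put
\[
y=\gamma(\xi)-u\,\xi\in L^s\ps{t}.
\]
Let $\sigma\in G$. Since $G/H$ is abelian, $\sigma\gamma(\xi)=\gamma\sigma(\xi)$. Moreover $\sigma(\xi)-\xi$ lies in $\cO\omega^n$, which is killed by $\gamma-u$. Hence
\[
\sigma(y)-y=(\gamma-u)\big(\sigma(\xi)-\xi\big)=0,
\]
and so $y\in L\ps{t}$. As $\Delta y=\sum_i(1-u)b_i\alpha_i$, Lemma \ref{lem:descent} gives $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Take $M$ as in Lemma \ref{lem:translations}, and let $U\subset G$ be the open subgroup fixing the first $M$ coefficients of every $\xi_{\alpha_i}$. Then $\kappa(U)\subset t^M\cO^s$. By Lemma \ref{lem:character}, there is $N\geq M$ with $\chi(U)\supset1+t^N\cO$. Given $c_0,\ldots,c_s\in t^N\cO$, choose $\sigma'\in U$ with $\chi(\sigma')=1+c_0$, and then $h\in H$ with $\kappa(h)=(c_1,\ldots,c_s)-\kappa(\sigma')$. The element $\sigma=h\sigma'$ acts as required.
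\end{proof}

\section{Algebraic independence}
We now prove Theorem \ref{thm:main}. Put $g_0=\omega^n$ and $g_i=\xi_{\alpha_i}$ for $1\leq i\leq s$.

\subsection{Independence of the functions}\label{subsec:functions}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{item:functions}]
Suppose that a non-zero polynomial $P$ over $\oK[t]$, in variables $X_{ij}$ with $0\leq i\leq s$ and $0\leq j<Q$, vanishes at $X_{ij}=\hd{j}g_i$. We may take $Q$ to be a power of $p$ larger than the integer $N$ of Theorem \ref{thm:open}. Replacing $P$ by the product of its finitely many conjugates, we may also assume that it is fixed by $G$. Then $P$ vanishes at $X_{ij}=\hd{j}\sigma(g_i)$ for every $\sigma\in G$.

Apply Theorem \ref{thm:open} to $c_i=\sum_{0\leq l<Q}x_{il}t^l$, where the $x_{il}$ are arbitrary elements of the infinite set $S=t^Q\bF[t^Q]$. Since $(t+\varepsilon)^Q=t^Q+\varepsilon^Q$, the operators $\hd{j}$ with $j<Q$ are $\bF[t^Q]$-linear. So $P$ vanishes at
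\begin{equation}\label{eq:substitution}
X_{ij}=\hd{j}g_i+\sum_{0\leq l<Q}x_{il}\,\hd{j}(t^l\omega^n).
\end{equation}
By the Leibniz rule, the $Q\times Q$ matrix $\big(\hd{j}(t^l\omega^n)\big)_{j,l}$ is the product of the triangular matrices $\big(\hd{j-r}\omega^n\big)_{j\geq r}$ and $\big(\hd{r}t^l\big)_{r\leq l}$, whose diagonal entries are $\omega^n$ and $1$. Thus \eqref{eq:substitution} is an invertible affine change of variables over $\oK\ls{t}$. It turns $P$ into a non-zero polynomial in the $x_{il}$ which vanishes whenever all of them lie in $S$. This is impossible because $S$ is infinite.
\end{proof}

\subsection{Independence of the values}
We use the following result, \cite[Thm.~3.1.1 and Prop.~3.1.3]{ABP}.

\begin{Theorem*}[ABP criterion]
Let $\Phi\in\Mat_\ell(\oK[t])$ have determinant $c(t-\theta)^r$ with $c\neq0$, and let the column $\psi\in\CI\cs{t}^\ell$ satisfy $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ are entire. If a row $\rho\in\oK^\ell$ satisfies $\rho\,\psi(\theta)=0$, then $\rho=\tilde\rho(\theta)$ for a row $\tilde\rho\in\oK[t]^\ell$ with $\tilde\rho\,\psi=0$.
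\end{Theorem*}

As in \cite{ABP} and \cite{Pap}, we reach polynomial relations by taking tensor powers.

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{item:values}]
Put $h_i=(t-\theta)^ng_i$. The numbers in question are the values $(\hd{j}h_i)(\theta)$. Define $f_0,\ldots,f_s\in\CI\cs{t}$ by the mutually inverse formulas
\[
f_0=\frac1{h_0},\quad f_i=\frac{h_i-\alpha_i}{h_0};\qquad\qquad h_0=\frac1{f_0},\quad h_i=\alpha_i+\frac{f_i}{f_0}\qquad(1\leq i\leq s).
\]
Fix $k\geq0$, and let $0\leq i\leq s$ and $0\leq j\leq k$. By the Leibniz rule, the three families $(\hd{j}f_i)$, $(\hd{j}h_i)$ and $(\hd{j}g_i)$ generate the same field over $\oK(t)$. Since the $h_i$ are regular at $\theta$ and $h_0(\theta)\neq0$, the values at $\theta$ of the first two families likewise generate the same field over $\oK$. All these families have the same size. So the $f_{ij}=\hd{j}f_i$ are algebraically independent over $\oK(t)$ by part \ref{item:functions}, and it suffices to prove that the $f_{ij}(\theta)$ are algebraically independent over $\oK$.

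By \eqref{eq:Delta}, we have $f_0=(1/g_0)^{(1)}$ and $f_i=(g_i/g_0)^{(1)}$ for $i\geq1$. Hence
\[
f_0^{(-1)}=(t-\theta)^nf_0,\qquad f_i^{(-1)}=f_i+\alpha_if_0\quad(1\leq i\leq s).
\]
Hyperdifferentiating, we see that the column $\psi=(1,f_{00},\ldots,f_{0k},f_{10},\ldots,f_{sk})$ satisfies $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is lower triangular over $\oK[t]$ with diagonal entries $1$ or $(t-\theta)^n$. The criterion therefore applies to each Kronecker power $(\Phi^{\otimes d},\psi^{\otimes d})$.

Let $R\in\oK[X]$, $X=(X_{ij})$, vanish at $(f_{ij}(\theta))$. For $d\geq\deg R$, write $R=\rho\cdot(1,X)^{\otimes d}$ with a row $\rho$ over $\oK$. The criterion gives a polynomial $\tilde R=\tilde\rho\cdot(1,X)^{\otimes d}$ over $\oK[t]$ which vanishes at $(f_{ij})$ and specializes to $R$ at $t=\theta$. Then $\tilde R=0$, and so $R=0$.
\end{proof}

\section{Application to the regulator of $\underline A(n)$}
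In this section $n\geq1$ is arbitrary.

\subsection{The matrix of polylogarithms}
The reduction to the prime-to-$p$ case below is the one made in \cite[\S6]{GM}.

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Put $\beta_i=\alpha_i^{1/p^c}$ and $L=K^{1/p^c}$, so that $|\beta_i|<q^m$. If $\sum_ib_i\beta_i=\Delta_m(y)$ with $b_i\in\bF[t]$ and $y\in L[t]$, then $\sum_ib_i^{p^c}\alpha_i=\Delta_n(y^{p^c})$ with $y^{p^c}\in K[t]$. Remark \ref{rem:hypotheses} then gives $b=0$. Hence Theorem \ref{thm:main} applies to $m$ and the $\beta_i$.

Since $\xi_{\alpha_i,n}=(\xi_{\beta_i,m})^{p^c}$, the entry $\Li_n^{[j]}(\alpha_i)$ equals $\Li_m^{[j/p^c]}(\beta_i)^{p^c}$ if $p^c\mid j$, and is zero otherwise. So $m-\delta$ rows of \eqref{eq:matrix} have algebraically independent entries, and the other rows vanish.
\end{proof}

\subsection{The Hodge--Pink regulator}
It remains to justify Remark \ref{rem:scalars}, which needs no transcendence. We take as our definition the explicit form of the regulator of \cite{Gaz}, as recalled in \cite[\S6]{GM}. Set
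\[
\cU=\frac{\{\xi\in\KI\cs{t}\mid\Delta\xi\in A[t]\}}{A[t]},\qquad
V=\frac{(t-\theta)^{-n}\KI\ps{t-\theta}}{\KI\ps{t-\theta}} .
\]
Let $\Lambda\subset\cU$ be the image of $\bF[t]\omega^n$ if $\delta=1$, and zero otherwise. The integral $t$-motivic cohomology of $\underline A(n)$ is $\cU/\Lambda$.

Each class in $\cU$ has a unique representative $\xi$ with $\|\xi\|<1$, and then $\|\Delta\xi\|=q^n\|\xi\|<q^n$. So $\Delta$ embeds the module of these representatives in $\bigoplus_{0\leq i<n}\bF[t]\theta^i$. As $\|\xi_{\theta^i}\|<1$ for $i<n$, the module $\cU$ is free over $\bF[t]$ with basis $(\xi_{\theta^i})_{0\leq i<n}$. In particular, $\cU/\Lambda$ has rank $n-\delta$.

The action of $\bF[t]$ on $V$ extends by continuity to $\bF\ls{1/t}$. Taking principal parts at $t=\theta$ defines
\[
\Reg(\underline A(n)):(\cU/\Lambda)\otimes_{\bF[t]}\bF\ls{1/t}\longrightarrow V/\bF\ls{1/t}\Lambda .
\]

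\begin{Proposition}\label{prop:regulator}
For every $n\geq1$, the map $\Reg(\underline A(n))$ is an isomorphism.
\end{Proposition}

\begin{proof}
It suffices to show that the principal parts of the $\xi_{\theta^i}$, $0\leq i<n$, form a basis of $V$ over $\bF\ls{1/t}$. Multiplication by $(t-\theta)^n$ identifies $V$ with $\KI[z]/(z-1)^n$, where $z=t/\theta$. In the subring $B=\bF\ps{1/\theta}[z]/(z-1)^n$ the element $z$ is a unit, so $t^{-1}B=\theta^{-1}B$ and $V=B[t]$. As $B$ is complete and torsion-free over $\bF\ps{1/t}$, any lift of an $\bF$-basis of $B/t^{-1}B=\bF[z]/(z-1)^n$ is a basis of $V$.

For $l\geq1$ we have $t-\theta^{q^l}\in\theta^{q^l}B^\times$. Since $i(q^k-1)<nq^k$, the image of $t^{-i}\xi_{\theta^i}$ is
\[
z^{-i}\left(1+\sum_{k\geq1}\frac{\theta^{i(q^k-1)}}{(t-\theta^q)^n\cdots(t-\theta^{q^k})^n}\right)\equiv z^{-i}\pmod{t^{-1}B}.
\]
The $z^{-i}$ with $0\leq i<n$ form a basis of $\bF[z]/(z-1)^n$, which concludes the proof.
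\end{proof}

\end{document}
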